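\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\title{Non-linear Besov spaces via shifted dyadic grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Liu, Pr\"omel and Teichmann proved that the Besov norm of a curve in a metric space is equivalent to a weighted sum of its dyadic increments. We give a short, elementary proof for the full range of parameters, with an explicit constant. Both inequalities follow from one comparison between two grids, averaged over the position of one of them. No linear structure, atomic decomposition, interpolation or embedding theorem is used. The same comparison also yields continuous representatives and the embedding into $p$-variation spaces.
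\end{abstract}

\maketitle

\noindent\textbf{Key words:} Besov space, chaining, dyadic grid, metric space, $p$-variation.

\section{Introduction}

The Besov regularity of a function on $[0,1]$ is defined by integrating its increments over all positions and all step sizes. If the smoothness $s$ exceeds $1/p$, it can also be read off from the increments between neighbouring dyadic points. For real valued functions this is due to Kamont~\cite{Kamont}; see also Bodin~\cite{Bodin} and Rosenbaum~\cite{Rosenbaum}.

Both descriptions make sense for curves in a metric space, and Liu, Pr\"omel and Teichmann~\cite[Theorem~2.2]{LPT} showed that they remain equivalent there. Their theorem has since been applied to rough paths~\cite{LPT2} and to curves in Wasserstein spaces~\cite{Abedi}. Their proof embeds the metric space into a Banach space, treats the case $p=q$ by vector-valued atomic decompositions, an extension operator and the Faber--Schauder system, and reaches $p\neq q$ by real interpolation.

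In this article we give a direct proof, which rests on two observations.
\begin{itemize}
  \item The $\ell^p$-norm of the increments along any grid is controlled by the same norms along the dyadic refinements of any other grid of comparable mesh.
  \item The $L^p$-average of this norm over all shifts of a grid is the inner integral in the definition of the Besov norm.
\end{itemize}
We compare the standard dyadic grid with a shifted grid and average over the shift. This gives one inequality of the theorem, and exchanging the two grids gives the other. The argument treats all $p$ and $q$ at once and uses only the triangle inequality, Minkowski's inequality and changes of variables.

Both ingredients are classical. The first is Kolmogorov's chaining, in the form used by Hambly and Lyons~\cite{HL} and by Lyons and Qian~\cite[Chapter~4]{LQ} to bound the $p$-variation by dyadic sums. The second is the usual way to bound an $L^p$-modulus of continuity by variation sums, cf.\ Young~\cite{Young}; for shifted uniform grids it appears in the recent work of Cont~\cite[Lemma~3.2]{Cont}. Averaging over translated dyadic grids is familiar from Garnett and Jones~\cite{GJ}. The estimate of the dyadic sums that we obtain is a metric analogue of an inequality of Terekhin~\cite{Terekhin} for real periodic functions, sharpened by Kolyada and Lind~\cite{KL}. In the metric setting, Friz and Seeger~\cite[Lemma~2.2]{FS} discretize the step size by chaining, but keep the integral over the position. The contribution of this article is to use one chaining estimate in both directions, so that the harder inequality needs no argument of its own. None of the cited results enters our proofs.

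\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:main} defines the spaces and states the results. The main theorem is proven in Section~\ref{sec:norms}, with the whole equivalence of norms contained in Subsections~\ref{subsec:grids} and~\ref{subsec:equivalence}. Subsection~\ref{subsec:second} and Section~\ref{sec:embedding} are not needed for it; they recover the other two theorems of~\cite{LPT}.

\section{Function spaces and main results}\label{sec:main}

Let $(E,d)$ be a metric space, $s\in(0,1)$ and $p,q\in[1,\infty]$. We compare the following two spaces, with suprema replacing sums and integrals when an exponent is infinite.
\begin{itemize}
  \item A measurable function $f\colon[0,1]\to E$ belongs to $B^s_{p,q}([0,1];E)$ if
        \begin{equation*}
          \|f\|_{s,p,q}:=\bigg(\int_0^1\Big(\int_0^{1-h}\frac{d(f(x),f(x+h))^p}{h^{sp}}\dd x\Big)^{\frac qp}\frac{\dd h}{h}\bigg)^{\frac1q}<\infty.
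        \end{equation*}
  \item A continuous function $f\colon[0,1]\to E$ belongs to $b^s_{p,q,(1)}([0,1];E)$ if
        \begin{equation*}
          \|f\|_{s,p,q;(1)}:=\bigg(\sum_{j\ge0}2^{jq(s-\frac1p)}\Big(\sum_{m=0}^{2^j-1}d\big(f(\tfrac{m}{2^j}),f(\tfrac{m+1}{2^j})\big)^p\Big)^{\frac qp}\bigg)^{\frac1q}<\infty.
        \end{equation*}
\end{itemize}
Here a function is measurable if it is an almost everywhere limit of simple functions. Even for non-separable $E$, this is the same as asking that preimages of open sets be Lebesgue measurable, see~\cite{Fremlin}.

Our aim is the following theorem, which is \cite[Theorem~2.2]{LPT} with an explicit constant.

\begin{theorem}\label{thm:main}
  Let $(E,d)$ be a metric space, and let $s\in(0,1)$ and $p,q\in[1,\infty]$ satisfy $\alpha:=s-1/p>0$.
  \begin{enumerate}
    \item For every continuous $f\colon[0,1]\to E$ one has, in $[0,\infty]$,
          \begin{equation*}
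            C^{-1}\|f\|_{s,p,q;(1)}\le\|f\|_{s,p,q}\le C\|f\|_{s,p,q;(1)}\quad\text{with}\quad C:=\frac{4}{1-2^{-\alpha}}.
          \end{equation*}
    \item Every $f\in B^s_{p,q}([0,1];E)$ agrees almost everywhere with an $\alpha$-H\"older continuous function taking values in the completion of $E$.
  \end{enumerate}
  Hence, with Besov functions understood as continuous representatives,
  \begin{equation*}
    B^s_{p,q}([0,1];E)=b^s_{p,q,(1)}([0,1];E).
  \end{equation*}
\end{theorem}

\begin{remark}
  Since $\|f\|_{s,p,q}$ ignores null sets, the equality of the spaces requires this convention, which is implicit in \cite[Remark~2.1]{LPT}. In precise terms, the continuous elements of $B^s_{p,q}$ are exactly those of $b^s_{p,q,(1)}$ for every $E$, and for complete $E$ the two spaces coincide modulo equality almost everywhere. The completion in~(2) cannot be avoided: take $E=\R\setminus\{1/2\}$ and $f(x)=x$ for $x\neq1/2$. In~\cite{LPT} the continuity of Besov functions is quoted from the literature; for metric targets see also \cite[Proposition~2.1]{FS}. We include a proof.
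\end{remark}

For $\beta\in[1,\infty)$ the $\beta$-variation of $f$ is
\begin{equation*}
  \|f\|_{\beta\var}:=\sup_{\cP}\Big(\sum_{[a,b]\in\cP}d(f(a),f(b))^\beta\Big)^{\frac1\beta},
\end{equation*}
where $\cP$ runs through the finite partitions of $[0,1]$ into intervals. Our two lemmas also give the embeddings of \cite[Theorem~2.5]{LPT}, whose second inequality is due to Friz and Victoir~\cite{FV} when $p=q$.

\begin{theorem}\label{thm:embedding}
  In the setting of Theorem~\ref{thm:main}, let $p,q<\infty$ and $1/\beta:=\alpha+1/\max(p,q)$. Then every continuous $f\colon[0,1]\to E$ satisfies
  \begin{equation*}
    \|f\|_{1/\beta,\beta,\infty}\le\|f\|_{\beta\var}\lesssim\|f\|_{s,p,q}.
  \end{equation*}
\end{theorem}

\subsection{Notation}

We write $\lesssim$ for an inequality up to a constant depending only on $s$, $p$ and $q$. Fix $f\colon[0,1]\to E$. For an interval $I=[a,b]\subset[0,1]$, of length $|I|>0$, and for a finite family $\cF$ of such intervals we set
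\begin{equation*}
  \delta(I):=d(f(a),f(b))\quad\text{and}\quad V(\cF):=\big\|(\delta(I))_{I\in\cF}\big\|_{\ell^p},
\end{equation*}
with $\delta(\emptyset)=V(\emptyset)=0$. For $h\in(0,1]$ and $t\in\R$, the \emph{grid} $\cG(h,t)$ consists of those intervals $[t+mh,t+(m+1)h]$, $m\in\Z$, which lie in $[0,1]$. We call them \emph{cells} and put
\begin{equation*}
  S(h,t):=V(\cG(h,t))\quad\text{and}\quad A(h):=h^{-\frac1p}\big\|d(f(\cdot),f(\cdot+h))\big\|_{L^p(0,1-h)}.
\end{equation*}
In this notation the two Besov norms read
\begin{equation}\label{eq:norms}
  \|f\|_{s,p,q}=\big\|h^{-\alpha}A(h)\big\|_{L^q((0,1],\frac{\mathrm{d}h}{h})},\qquad
  \|f\|_{s,p,q;(1)}=\big\|\big(2^{j\alpha}S(2^{-j},0)\big)_{j\ge0}\big\|_{\ell^q}.
\end{equation}

\section{Equivalent norms on non-linear Besov spaces}\label{sec:norms}

Throughout this section the assumptions of Theorem~\ref{thm:main} are in force.

\subsection{Chaining and averaging}\label{subsec:grids}

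We start with the two observations from the introduction.

\begin{lemma}\label{lem:chain}
  Let $f$ be continuous, $h\in(0,1]$ and $t\in\R$. If $\cF$ is a finite family of subintervals of $[0,1]$ with disjoint interiors and lengths at most $2h$, then
  \begin{equation*}
    V(\cF)\le2\sum_{k\ge0}S(2^{-k}h,t).
  \end{equation*}
\end{lemma}

\begin{proof}
  Say that the cells of $\cG(2^{-k}h,t)$ have level $k$. For $I\in\cF$, let $I_k$ be the union of the cells of level $k$ contained in $I$, and let $I_{-1}:=\emptyset$. The sets $I_k$ increase with $k$, and each is an interval or empty. Let $\cC_k(I)$ be the set of cells of level $k$ contained in $I$ but not in $I_{k-1}$.

  The set $\cC_k(I)$ has at most two elements. For $k=0$ this holds because $|I|\le2h$. For $k\ge1$, a cell of $I_k$ other than the first and the last has both its neighbours in $I$. Together with one of them it forms a cell of level $k-1$, so it lies in $I_{k-1}$.

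  The triangle inequality now gives $\delta(I_k)\le\delta(I_{k-1})+2V(\cC_k(I))$, and therefore
  \begin{equation}\label{eq:chain}
    \delta(I_n)\le2\sum_{k\ge0}V(\cC_k(I)),\quad n\ge0.
  \end{equation}
  The endpoints of $I_n$ converge to those of $I$, so by continuity $\delta(I)$ obeys the same bound. Take the $\ell^p$-norm over $I\in\cF$ and apply Minkowski's inequality. For fixed $k$, the sets $\cC_k(I)$, $I\in\cF$, are disjoint subsets of $\cG(2^{-k}h,t)$, so the $k$-th term has norm at most $S(2^{-k}h,t)$.
\end{proof}

\begin{lemma}\label{lem:average}
  Let $f$ be measurable, $h\in(0,1]$ and $k\ge0$ an integer. Then
  \begin{equation*}
    \big\|S(2^{-k}h,\cdot)\big\|_{L^p([0,h],\frac{\mathrm{d}t}{h})}=A(2^{-k}h).
  \end{equation*}
\end{lemma}

\begin{proof}
  Since $S(2^{-k}h,\cdot)$ has period $2^{-k}h$, it suffices to consider $k=0$. As $t$ runs through $[0,h)$, the left endpoints of the cells of $\cG(h,t)$ run through $[0,1-h]$ exactly once. Hence
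  \begin{equation*}
    \frac1h\int_0^hS(h,t)^p\dd t=\frac1h\int_0^{1-h}d(f(x),f(x+h))^p\dd x=A(h)^p
  \end{equation*}
  for $p<\infty$, and likewise with essential suprema for $p=\infty$.
\end{proof}

\subsection{The equivalence of the two norms}\label{subsec:equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
  Define a step function on $(0,1]$ by
  \begin{equation*}
    D(h):=S(2^{-j},0)\quad\text{for }2^{-j-1}<h\le2^{-j},\ j\ge0.
  \end{equation*}
  For such $h$ and any $t$, the meshes of $\cG(h,t)$ and $\cG(2^{-j},0)$ differ by a factor of at most two. So either grid may serve as the family $\cF$ in Lemma~\ref{lem:chain} while the other is refined:
  \begin{equation*}
    S(h,t)\le2\sum_{k\ge0}D(2^{-k}h)\quad\text{and}\quad D(h)\le2\sum_{k\ge0}S(2^{-k}h,t).
  \end{equation*}
  Take the norm of $L^p([0,h],\mathrm{d}t/h)$ in both inequalities. By Minkowski's inequality and Lemma~\ref{lem:average}, for every $h\in(0,1]$,
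  \begin{equation}\label{eq:symmetric}
    A(h)\le2\sum_{k\ge0}D(2^{-k}h)\quad\text{and}\quad D(h)\le2\sum_{k\ge0}A(2^{-k}h).
  \end{equation}
  Let $N(g):=\|h^{-\alpha}g(h)\|_{L^q((0,1],\mathrm{d}h/h)}$. A change of variables shows $N(g(2^{-k}\cdot))\le2^{-k\alpha}N(g)$. Applying $N$ to~\eqref{eq:symmetric} and summing the geometric series, we obtain
  \begin{equation*}
    N(A)\le\frac{2}{1-2^{-\alpha}}\,N(D)\quad\text{and}\quad N(D)\le\frac{2}{1-2^{-\alpha}}\,N(A).
  \end{equation*}
  This is the claim, because~\eqref{eq:norms} gives $N(A)=\|f\|_{s,p,q}$ and $N(D)=c\,\|f\|_{s,p,q;(1)}$, where $c:=\|h^{-\alpha}\|_{L^q((1/2,1],\mathrm{d}h/h)}$ lies in $[\log2,2]\subset[1/2,2]$.
\end{proof}

\subsection{Continuous representatives}

Continuity was used only to let $n\to\infty$ in~\eqref{eq:chain}. For a measurable function we take this limit after averaging over the shift.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
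  Write $\rho(x,y):=d(f(x),f(y))$. By~\eqref{eq:norms} and H\"older's inequality,
  \begin{equation}\label{eq:dini}
    \int_0^\ell A(h)\frac{\dd h}{h}\lesssim\ell^\alpha\|f\|_{s,p,q},\quad\ell\in(0,1].
  \end{equation}
  Since $\int_0^{1-h}\rho(x,x+h)\dd x\le A(h)$, it follows that $\rho(x,y)/|x-y|$ is integrable over $[0,1]^2$. Thus the set $G$ of all $x\in[0,1]$ with $\int_0^1\rho(x,y)|x-y|^{-1}\dd y<\infty$ has full measure.

  Fix $a<b$ in $G$ and $h\in[(b-a)/2,b-a]$. We run the construction from the proof of Lemma~\ref{lem:chain} for $I=[a,b]$, with $t$ uniformly distributed on $[0,h]$. Let $n\ge2$ and $r:=2^{-n}h$. Then $I_n$ is non-empty, and its endpoints are uniformly distributed on $[a,a+r]$ and $[b-r,b]$, respectively. By~\eqref{eq:chain}, which holds for any function, $\delta(I_n)\le2\sum_kS(2^{-k}h,t)$. We use the triangle inequality, average over $t$, and bound the mean of $S(2^{-k}h,\cdot)$ by its $L^p$-norm from Lemma~\ref{lem:average}. This gives
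  \begin{equation*}
    \rho(a,b)\le\frac1r\int_a^{a+r}\rho(a,y)\dd y+\frac1r\int_{b-r}^b\rho(y,b)\dd y+2\sum_{k\ge0}A(2^{-k}h).
  \end{equation*}
  The first two terms vanish as $n\to\infty$, because $a,b\in G$. Integrating what remains over $h\in[(b-a)/2,b-a]$ against $\mathrm{d}h/h$ and using~\eqref{eq:dini}, we find
  \begin{equation*}
    \rho(a,b)\log2\le2\int_0^{b-a}A(h)\frac{\dd h}{h}\lesssim(b-a)^\alpha\|f\|_{s,p,q}.
  \end{equation*}
  So $f$ is $\alpha$-H\"older continuous on the dense set $G$, and $f|_G$ extends to an $\alpha$-H\"older continuous function from $[0,1]$ to the completion of $E$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Second order differences}\label{subsec:second}

If $(E,\|\cdot\|)$ is a Banach space, \cite[Theorem~3.14]{LPT} involves a third norm. Let $R_0:=\|f(1)-f(0)\|$ and, for $j\ge1$, let $R_j$ be the $\ell^p$-norm of the numbers $\|f(a)-2f(\frac{a+b}{2})+f(b)\|$, where $[a,b]\in\cG(2^{1-j},0)$. Set
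\begin{equation*}
  \|f\|_{s,p,q;(2)}:=R_0+\big\|(2^{j\alpha}R_j)_{j\ge1}\big\|_{\ell^q}.
\end{equation*}
After adding $\|f(0)\|$ to each norm, that theorem follows from Theorem~\ref{thm:main} and the next proposition, which is the elementary comparison known from \cite{Kamont,Rosenbaum}.

\begin{proposition}
  One has $(1-2^{s-1})\|f\|_{s,p,q;(1)}\le\|f\|_{s,p,q;(2)}\le3\|f\|_{s,p,q;(1)}$.
\end{proposition}

\begin{proof}
  Put $S_j:=S(2^{-j},0)$, so that $S_0=R_0$. If $v$ and $w$ are the increments of $f$ over the two halves of a cell, then $v+w$ is its increment over the cell and $w-v$ is its second difference. From $\|w-v\|\le\|v\|+\|w\|$ we get $R_j\le2S_j$, which proves the upper bound. From $2\max(\|v\|,\|w\|)\le\|v+w\|+\|w-v\|$ we get $S_j\le2^{1/p-1}(S_{j-1}+R_j)\le2^{1/p-1}S_{j-1}+R_j$. By induction,
  \begin{equation*}
    2^{j\alpha}S_j\le\sum_{k=0}^j2^{k(s-1)}\,2^{(j-k)\alpha}R_{j-k},
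  \end{equation*}
  and taking $\ell^q$-norms proves the lower bound.
\end{proof}

\section{Embeddings between Besov and $p$-variation spaces}\label{sec:embedding}

The two inequalities of Theorem~\ref{thm:embedding} come from averaging and from chaining, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
  If $p$ is replaced by $\beta$, then $S(h,t)\le\|f\|_{\beta\var}$ for all $h$ and $t$. Lemma~\ref{lem:average} then gives $\|f\|_{1/\beta,\beta,\infty}=\sup_hA(h)\le\|f\|_{\beta\var}$.

  For the second inequality we return to the exponent $p$ and put $\sigma:=\max(p,q)$. Let $\cP$ be a partition of $[0,1]$. For $I\in\cP$, form the sets $\cC_k(I)$ from the proof of Lemma~\ref{lem:chain} with $h=1$ and $t=0$, and set
  \begin{equation*}
    w(I):=\big\|\big(2^{k\alpha}V(\cC_k(I))\big)_{k\ge0}\big\|_{\ell^\sigma}.
  \end{equation*}
  We have $V(\cC_k(I))\le2^{-k\alpha}w(I)$, and $\cC_k(I)$ is empty if $2^{-k}>|I|$. Thus~\eqref{eq:chain} and continuity yield $\delta(I)\lesssim|I|^\alpha w(I)$. Using first $\sigma\ge p$ together with the disjointness of the sets $\cC_k(I)$, and then $\sigma\ge q$, we see that
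  \begin{equation*}
    \sum_{I\in\cP}w(I)^\sigma\le\sum_{k\ge0}\big(2^{k\alpha}S(2^{-k},0)\big)^\sigma\le\|f\|_{s,p,q;(1)}^\sigma.
  \end{equation*}
  Since $\alpha\beta+\beta/\sigma=1$, H\"older's inequality gives
  \begin{equation*}
    \sum_{I\in\cP}\delta(I)^\beta\lesssim\Big(\sum_{I\in\cP}|I|\Big)^{\alpha\beta}\Big(\sum_{I\in\cP}w(I)^\sigma\Big)^{\frac\beta\sigma}\le\|f\|_{s,p,q;(1)}^\beta.
  \end{equation*}
  It remains to take the supremum over $\cP$ and to apply Theorem~\ref{thm:main}\,(1).
\end{proof}

\end{document}
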